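\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{\indent\sc Definition}
\newtheorem*{conjecture}{\indent\sc Conjecture}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Pr{\mathbb{P}}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Gauss map of algebraic minimal surfaces]{Totally ramified and exceptional values of the Gauss map of algebraic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawakami, Kobayashi and Miyaoka conjectured that, for complete non-flat minimal surfaces of finite total curvature in $\R^3$, the totally ramified value number of the Gauss map is bounded by a constant less than $3$. We disprove this: the value $3$ is attained by an embedded surface. In the positive direction, we prove that this number is less than $3$ for a class of surfaces with no restriction on the genus or on the total curvature. In particular, the Gauss map of a surface with three ends omits at most two values. The proof rests on an integral formula for surfaces with flat ends.
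\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be the Gauss map of a complete non-flat minimal surface in $\R^3$. We write $D_g$ for the number of values omitted by $g$, and $\nu_g\ge D_g$ for its totally ramified value number (\S 2). Fujimoto \cite{F1}, \cite{F2} established the sharp bounds $D_g\le\nu_g\le 4$.

For algebraic minimal surfaces, that is, complete ones of finite total curvature, the sharp bounds are not known. Osserman \cite{O1} showed that $D_g\le3$, and asked whether $D_g=3$ can occur \cite[\S 9]{O2}. It cannot in genus $0$ \cite{O1}, nor when $g$ has degree at most $4$ (Weitsman--Xavier \cite{WX}, Fang \cite{Fa}). A negative answer in general was announced in the preprints \cite{JMe} and \cite{AJ}. The recent literature \cite{KW}, \cite{Ma} continues to treat the problem as open, and we make no use of these preprints.

Kawakami \cite{Ka} noticed that a surface of Miyaoka and Sato \cite{MS} has $\nu_g=2.5$. Kawakami, Kobayashi and Miyaoka \cite{KKM} then proved $\nu_g<4$ for algebraic minimal surfaces, and proposed the following statement, which would settle Osserman's problem.

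\begin{conjecture}[{\cite[\S 3]{KKM}}]
There is a constant $\kappa<3$ such that $\nu_g\le\kappa$ for all non-flat algebraic minimal surfaces.
\end{conjecture}

Further surfaces with $\nu_g>2$ were found by Kawakami--Watanabe \cite{KW} and by Matsumoto \cite{Ma}. All of them have $\nu_g=2.5$.

Our first result is that the conjecture is false, even for embedded surfaces: {\em the Costa--Hoffman--Meeks surface of genus two has $\nu_g=3$} (Theorem \ref{A}). The surface is due to Hoffman and Meeks \cite{HM}. What seems to have gone unnoticed is that its Gauss map has five totally ramified values. Hence no upper bound for $\nu_g$ valid for all algebraic minimal surfaces can solve Osserman's problem.

Our second result is that $\nu_g<3$ does hold when the ends are uniform in a sense defined in \S 3 (Theorem \ref{B}). A surface with $D_g=3$ has at least three ends, and it is uniform if it has exactly three. So we solve Osserman's problem for {\em surfaces with three ends, of any genus and with ends of any type}, and also for surfaces whose symmetries act transitively on the ends (Corollary \ref{C}).

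The counting argument of \cite{O1} and \cite{KKM} uses the period condition only around the ends. We use it on all cycles at once, through Stokes' theorem (Theorem \ref{D}). In \S 5 the same formula is applied to tori. We do not solve Osserman's problem in general; what remains is described in \S 6.

\section{Preliminaries}

All surfaces are connected, oriented, immersed and non-flat. For the basic facts below see \cite{O2}. Let $x\colon M\to\R^3$ be an algebraic minimal surface. Then $M=\overline M\setminus E$, where $\overline M$ is a compact Riemann surface of genus $G$ and $E$ is the finite non-empty set of ends. The Weierstrass data $(\omega,g)$ are meromorphic on $\overline M$, and
\[
x=\Re\int\phi,\qquad \phi=\xi(g)\,\omega,\qquad
\xi(u)=\Bigl(\frac{1-u^2}{2},\ \frac{i(1+u^2)}{2},\ u\Bigr).
\]
The form $\phi$ has neither zeros nor poles in $M$. Its periods are purely imaginary, so its residues are real. We identify $g$ with the unit normal $N$ by stereographic projection, and call $N(p)$ the {\em limit normal} of $p\in E$.

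We extend the inner product and the vector product to $\C^3$ bilinearly. Then
\begin{equation}\label{xi}
\langle\xi(u),\xi(v)\rangle=-\tfrac12(u-v)^2,\qquad \xi(u)\times\xi'(u)=i\,\xi(u).
\end{equation}
In particular $\xi(u)$ is a null vector. Note that a null vector which is real, or purely imaginary, is zero.

Let $d$ be the degree of $g$, and let $m_p$ be its multiplicity at $p\in\overline M$. At an end $p$, the form $\phi$ has a pole of order $n_p+1$ with $n_p\ge1$. The end is embedded exactly when $n_p=1$ \cite{JM}. The numbers $m_p$, $n_p$ are unchanged by rotations of $\R^3$.

\begin{definition}
For $b\in\Pr^1$ let $\mu(b)$ be the minimum of $m_p$ over $p\in g^{-1}(b)\cap M$, with $\mu(b)=\infty$ if this set is empty. The value $b$ is {\em totally ramified} if $\mu(b)\ge2$, and {\em exceptional} if $\mu(b)=\infty$. The {\em totally ramified value number} is
\[
\nu_g=\sum_{b\in\Pr^1}\Bigl(1-\frac1{\mu(b)}\Bigr).
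\]
\end{definition}

We recall the count of \cite{O1} and \cite{KKM} in the form we need. After a rotation, $g$ is finite on $E$. The degrees of the divisors of $\omega$ and $dg$ then give
\begin{equation}\label{deg}
2d-\sum_{p\in E}(n_p+1)=2G-2=\sum_{p\in\overline M}(m_p-1)-2d .
\end{equation}
Therefore
\begin{equation}\label{count}
4d=\sum_{p\in E}n_p+\sum_{p\in E}m_p+\sum_{p\in M}(m_p-1).
\end{equation}
For $p\in g^{-1}(b)\cap M$ we have $m_p-1\ge m_p(1-1/\mu(b))$. So the fiber over $b$ contributes at least $d(1-1/\mu(b))$ to the last two sums in (\ref{count}), and
\begin{equation}\label{nu}
D_g\le\nu_g\le 4-\frac1d\sum_{p\in E}n_p<4 .
\end{equation}

\section{Uniform minimal surfaces and the main results}

\begin{theorem}\label{A}
The Gauss map of the Costa--Hoffman--Meeks surface of genus two has one exceptional value and four further totally ramified values, and $\nu_g=3$. Thus the conjecture in \S 1 fails for an embedded surface. Immersed algebraic minimal surfaces with $\nu_g=3$ exist in every genus $G\ge2$.
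\end{theorem}

On this surface one of the limit normals is also attained at an interior point. We now consider a class in which this does not happen.

\begin{definition}
The {\em slope} of an end $p$ is $n_p/m_p$. An algebraic minimal surface is {\em uniform} if
\begin{enumerate}
\item[(i)] every limit normal is an exceptional value of $g$, and
\item[(ii)] ends with the same limit normal have the same slope.
\end{enumerate}
\end{definition}

The catenoid, Enneper's surface and the Miyaoka--Sato surfaces with $\nu_g=2.5$ are uniform.

\begin{theorem}\label{B}
Every uniform algebraic minimal surface satisfies $\nu_g<3$.
\end{theorem}

\begin{corollary}\label{C}
An algebraic minimal surface of arbitrary genus satisfies $D_g\le2$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] it has at most three ends;
\item[\rm(ii)] its symmetries act transitively on the ends;
\item[\rm(iii)] its ends are embedded, and $g\colon M\to g(M)$ is a Galois covering, possibly branched.
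\end{enumerate}
\end{corollary}

The catenoid shows that the bound is sharp in each case, and the surfaces of \cite{MS} attain it with exactly three ends.

We call an end {\em flat} if its slope is less than $1$. A flat end need not be embedded. We shall see that $\phi$ has no residue at a flat end $p$. So $\phi=dX$ for a meromorphic $\C^3$-valued function $X$ near $p$, and
\[
\tau_p=\Res_p\,(X\times dX)\in\C^3
\]
is independent of the choice of $X$. Theorem \ref{B} is derived from the following result, which assumes nothing about exceptional values.

\begin{theorem}\label{D}
Suppose that all ends of an algebraic minimal surface are flat, and that all limit normals lie on a circle $C=\{v\in S^2:\langle v,e\rangle=c\}$, where $|e|=1$. Then $\tau=\sum_{p\in E}\tau_p$ is purely imaginary, and
\begin{equation}\label{formula}
\int_M\bigl(\langle N,e\rangle-c\bigr)^2\,dA=-\pi c\,\langle\Im\tau,e\rangle .
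\end{equation}
Consequently $\tau\ne0$, and:
\begin{enumerate}
\item[\rm(i)] $C$ is not a great circle;
\item[\rm(ii)] there are two ends with different limit normals, each of slope at least $1/2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to a constant factor, $\Re\tau_p$ is the torque of the end, and $\Re\tau=0$ is the well-known balancing of torques (see \cite{HK}).

Assertion (i) is related to a theorem of Montiel and Ros \cite{MR}: a holomorphic map to $S^2$ has nullity three if all its branch values lie on a great circle. Here nothing is required of the branch points in $M$. For spheres and projective planes with embedded planar ends, the span of the limit normals is studied in \cite{HKM}.
\end{remark}

\section{Proof}

\begin{proof}[Proof of Theorem \ref{A}]
We use the data of \cite{HM}. Let $\overline M$ be the compact Riemann surface of
\[
w^3=z^2(z^2-1).
\]
The function $z$ has degree $3$ and is totally branched at the four points $p_0,p_1,p_{-1},p_\infty$ over $0,1,-1,\infty$. Hence $G=2$. Put $M=\overline M\setminus\{p_1,p_{-1},p_\infty\}$ and
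\[
g=\frac{\sigma}{w},\qquad \omega=\frac{z^2\,dz}{w^2}=\frac{w\,dz}{z^2-1},\qquad \sigma>0 .
\]
The orders of zeros and poles are as follows, and there are no others.
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
 & $p_0$ & $p_{\pm1}$ & $p_\infty$\\ \hline
$g$ & $-2$ & $-1$ & $4$\\ \hline
$\omega$ & $4$ & $0$ & $-2$\\ \hline
$g^2\omega$ & $0$ & $-2$ & $6$\\ \hline
\end{tabular}
\end{center}
Thus $d=4$, and the metric is regular and complete on $M$.

For the reader's convenience we check the periods. The form $\phi_3=\sigma\,dz/(z^2-1)$ has purely imaginary periods. The condition on $\phi_1,\phi_2$ is that the periods of $\omega$ be the complex conjugates of those of $g^2\omega$. Differentiating the equation of the curve gives
\[
g^2\omega=\sigma^2\Bigl(\alpha-\frac32\,d\Bigl(\frac zw\Bigr)\Bigr),\qquad \alpha=-\frac{dz}{2w}.
\]
Both $\alpha$ and $\omega$ are holomorphic on $\overline M\setminus\{p_\infty\}$, which retracts by deformation onto the graph $z^{-1}([-1,1])$.

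Let $\Gamma_\pm$ be the edge from $p_0$ to $p_{\pm1}$ on which $w$ is real. Let $\rho=e^{2\pi i/3}$ and $J(z,w)=(z,\rho w)$. The homology of the graph is generated by the cycles $J^j\Gamma_\pm-\Gamma_\pm$, $j=1,2$. On these cycles $\alpha$ has periods $\pm(\rho^{-j}-1)A$ and $\omega$ has periods $\pm(\rho^j-1)B$, where
\[
A=\frac12\int_0^1 s^{-2/3}(1-s^2)^{-1/3}ds>0,\qquad
B=\int_0^1 s^{2/3}(1-s^2)^{-2/3}ds>0 .
\]
So the period condition holds precisely for $\sigma^2=B/A$. The resulting surface is the Costa--Hoffman--Meeks surface of genus two, which is embedded by \cite{HM}.

Now we compute $\nu_g$. The value $0$ is taken only at the end $p_\infty$, so $\mu(0)=\infty$. The only pole of $g$ in $M$ is the double pole $p_0$, so $\mu(\infty)=2$. Next, the equation of the curve can be written as
\begin{equation}\label{square}
w^3+\frac14=\Bigl(z^2-\frac12\Bigr)^2 .
\end{equation}
Let $w_0$ be one of the three cube roots of $-1/4$. The fiber $\{w=w_0\}$ consists of the two points $(\pm1/\sqrt2,w_0)$. At each of them $z$ is a local coordinate, and $w-w_0$ has a double zero by (\ref{square}). Thus $\mu(\sigma/w_0)=2$.

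These five values account for branching order $3+1+6=10=2d+2G-2$, so $g$ has no other branch points. They also include all the limit normals. Therefore
\[
\nu_g=1+4\cdot\frac12=3 .
\]

Finally, for any $G\ge2$, take a connected unbranched covering of $\overline M$ with $G-1$ sheets. It has genus $G$, and pulling back the immersion changes none of the numbers $\mu(b)$.
\end{proof}

For Theorem \ref{D} we need a local computation.

\begin{lemma}\label{local}
At a flat end $p$, the form $\phi$ has no residue. The vector $\tau_p$ lies on a complex null line which depends only on $N(p)$. If $n_p/m_p<1/2$, then $\tau_p=0$.
\end{lemma}

\begin{proof}
Write $m=m_p$ and $n=n_p$. Apply a rotation, depending only on $N(p)$, so that $g(p)=0$. Choose a coordinate $t$ at $p$ with $g=t^m$. Then $\omega$ has order $-n-1$, and
\[
\phi=\xi(0)\,\omega+\xi'(0)\,g\omega+\tfrac12\xi''(0)\,g^2\omega .
\]
Since $m>n$, the last two terms are holomorphic at $p$. So $\Res_p\phi$ is a multiple of $\xi(0)$. Being real and null, it vanishes.

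For $j=0,1,2$ let $F_j$ be the primitive of $g^j\omega$ without constant term. It has order $jm-n$, so $F_j\,dF_l$ has order $(j+l)m-2n-1$. This form has no residue if $j=l$, and is holomorphic if $j+l\ge2$. Also $\Res_pF_1dF_0=-\Res_pF_0dF_1$. By (\ref{xi}) we obtain
\[
\tau_p=2i\,\Res_p(F_0\,dF_1)\;\xi(0).
\]
If $m>2n$, then $F_0\,dF_1$ is holomorphic too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We may assume $e=(0,0,1)$. Write $\phi=dx+i\,{*dx}$. On $M$ we have
\[
dx_j\wedge *dx_l=(\delta_{jl}-N_jN_l)\,dA,\qquad dx_1\wedge dx_2=N_3\,dA,\qquad d{*dx}=0 .
\]
Since $x$ is single-valued, the forms $x\times *dx$ and
\[
\lambda=\frac{1+c^2}{2}\sum_{j=1}^3x_j\,{*dx_j}-x_3\,{*dx_3}-c\,(x_1dx_2-x_2dx_1)
\]
are defined on all of $M$. The first is closed, and
\[
d\lambda=\bigl(1+c^2-(1-N_3^2)-2cN_3\bigr)dA=(N_3-c)^2dA .
\]

Let $t$ be a coordinate centered at an end $p$. Because $N(p)\in C$, we have $N_3-c=O(|t|^{m_p})$. The density of $dA$ is $O(|t|^{-2n_p-2})$. As $m_p\ge n_p+1$, the form $d\lambda$ is bounded near $p$. By Stokes' theorem, $\oint_{|t|=r}\lambda$ therefore has a finite limit as $r\to0$, and
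\begin{equation}\label{stokes}
\int_M(N_3-c)^2dA=-\sum_{p\in E}\ \lim_{r\to0}\oint_{|t|=r}\lambda ,
\end{equation}
where the circles are oriented counterclockwise.

To find the limits, use Lemma \ref{local} to write $x=\Re X$ near $p$, with $X_j=\sum_{s\ge-n_p}a_{j,s}t^s$. Put $R_{jl}=\Res_pX_j\,dX_l$, so that $R_{jl}=-R_{lj}$. Then
\[
\oint_{|t|=r}X_j\,dX_l=2\pi i R_{jl},\qquad
\oint_{|t|=r}\overline{X_j}\,dX_l=2\pi i\sum_s s\,\overline{a_{j,s}}\,a_{l,s}\,r^{2s}.
\]
The second integral has no constant term in $r$. Since $x=(X+\overline X)/2$ and $*dx=(dX-d\overline X)/2i$, the integrals of $x_j\,{*dx_l}$ and of $x_j\,dx_l$ over $|t|=r$ are Laurent series in $r^2$ with finite principal parts. Their constant terms are
\[
\pi\Re R_{jl}\qquad\text{and}\qquad-\pi\Im R_{jl},
\]
respectively. If such a series has a finite limit at $r=0$, the limit is its constant term. Using $R_{jj}=0$, we get
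\[
\lim_{r\to0}\oint_{|t|=r}\lambda=\pi c\,\Im(R_{12}-R_{21})=\pi c\,\langle\Im\tau_p,e\rangle .
\]
With (\ref{stokes}) this proves (\ref{formula}). In the same way, the closed form $x\times *dx$ has period $\pi\Re\tau_p$ around $p$, whence $\Re\tau=0$.

The map $g$ is open, so the left side of (\ref{formula}) is positive. Thus $\tau\ne0$ and $c\ne0$, which gives (i).

If (ii) fails, then by Lemma \ref{local} all the non-zero $\tau_p$ lie on one null line. So $\tau$ is null and purely imaginary, hence zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that the surface is uniform and $\nu_g\ge3$. Let $a_1,\dots,a_q$ be its limit normals. They are exceptional values, so $1\le q\le3$ by (\ref{nu}). Let $s_j>0$ be the common slope of the ends over $a_j$. The whole fiber over $a_j$ consists of ends, so the sum of $n_p$ over this fiber is $s_jd$. Hence (\ref{nu}) gives
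\begin{equation}\label{slopes}
s_1+\dots+s_q\le1 .
\end{equation}

Assume first that every $s_j<1$. Then all ends are flat. The limit normals lie on a circle, as there are at most three of them. If $q\le2$, this can be chosen to be a great circle, contrary to Theorem \ref{D} (i). If $q=3$, then (\ref{slopes}) allows at most one $s_j\ge1/2$, contrary to Theorem \ref{D} (ii).

There remains the case $q=1$, $s_1=1$. Rotate so that $a_1=0$. At an end $p$, write $m=m_p=n_p$ and
\[
g=t^m,\qquad \omega=\gamma_p\,t^{-m-1}(1+O(t))\,dt .
\]
Here $\gamma_p=\Res_p\phi_3$ is real. The form $\psi=g^2\omega=-(\phi_1+i\phi_2)$ is holomorphic on $\overline M$ and is not zero. The function $Z=2(x_1-ix_2)$ on $M$ satisfies $dZ=\omega-\overline\psi$, so $d(Z\psi)=\psi\wedge\overline\psi$. Near $p$,
\[
Z\psi=\Bigl(-\frac{\gamma_p^2}{m}+o(1)\Bigr)\frac{dt}{t}.
\]
Stokes' theorem now gives
\[
0<i\int_M\psi\wedge\overline\psi=-2\pi\sum_{p\in E}\frac{\gamma_p^2}{m_p}<0,
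\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Suppose $D_g=3$. Since $\nu_g\ge D_g$, it suffices by Theorem \ref{B} to show that the surface is uniform.

(i) Each of the three exceptional values is taken on $\overline M$, necessarily at an end. So there are exactly three ends, one over each of these values, and the surface is uniform.

(ii) A symmetry extends to a conformal or anticonformal automorphism of $\overline M$ which preserves $m_p$ and $n_p$. It acts on $N$ through an isometry of $S^2$ which preserves the set of exceptional values. Some end lies over an exceptional value. By transitivity all ends do, and all have the same slope.

(iii) The covering group acts on $\overline M$, preserves $E$, and is transitive on each fiber of $g$. Hence a fiber containing an end consists of ends with the same $m_p$. Moreover $n_p=1$ for all of them.
\end{proof}

\section{An application to minimal tori}

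Let $G=1$ and $D_g=3$. By (\ref{deg}) and (\ref{nu}),
\[
2d=\sum_{p\in E}(n_p+1)\le2\sum_{p\in E}n_p\le2d .
\]
So all ends are embedded. By (\ref{count}), they all lie over the three exceptional values, and $g$ has no branch point in $M$. This much is known \cite[Corollary 3.4]{KKM}. An end is then catenoidal if $m_p=1$, and flat otherwise. Theorem \ref{D} gives a further restriction.

\begin{theorem}\label{torus}
Suppose that an algebraic minimal surface of genus one has no catenoidal end, and that $g$ omits three values $a_1,a_2,a_3$. Then the three integers
\[
W_j=\sum_{g(p)=a_j}m_p^2\qquad(j=1,2,3)
\]
are equal, and each fiber $g^{-1}(a_j)$ contains a point with $m_p=2$.
\end{theorem}

\begin{proof}
Rotate so that the $a_j$ are finite, and put
\[
P(u)=\prod_j(u-a_j),\qquad \xi_j=\frac{\xi(a_j)}{P'(a_j)^2}.
\]
By (\ref{xi}), $\langle\xi_j,\xi_l\rangle$ has the same non-zero value for all $j\ne l$, namely $-\frac12\prod_{r<s}(a_r-a_s)^{-2}$.

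At an end $p$ over $a_j$, choose $t$ with $g=a_j+t^{m_p}$. By Lemma \ref{local}, $\omega=(\gamma_pt^{-2}+O(1))dt$ with $\gamma_p\neq0$, and $\tau_p=0$ if $m_p\ge3$. If $m_p=2$, expanding $X$ gives
\[
\tau_p=-2\gamma_p^2\,\xi(a_j)\times\xi'(a_j)=-2i\gamma_p^2\,\xi(a_j).
\]
Therefore
\[
\tau=-2i\sum_j\theta_j\xi_j,\qquad
\theta_j=P'(a_j)^2\sum_{g(p)=a_j,\ m_p=2}\gamma_p^2 .
\]

We derive two linear relations for the $\theta_j$. The form $P(g)^2\omega^2/dg$ is holomorphic on $M$, because $g$ is unbranched there and $\omega$ has double zeros at the poles of $g$. At an end it has order $m_p-3$, with residue $P'(a_j)^2\gamma_p^2/2$ when $m_p=2$. Hence
\begin{equation}\label{rel1}
\theta_1+\theta_2+\theta_3=0 .
\end{equation}

Next, $\eta=(dg)^2/(P(g)^2\omega)$ is holomorphic on $\overline M$, and $\Res_pX\eta=-m_p^2\xi_j$ at an end over $a_j$. The primitive $X$ is meromorphic on the universal covering $\C$ of $\overline M$. Let $V_1,V_2\in\C^3$ be its two periods. Integration around a period parallelogram shows that $\sum_p\Res_pX\eta$ is a linear combination of $V_1$ and $V_2$, and that $\tau$ is a multiple of $V_1\times V_2$. Thus $\langle\tau,\sum_jW_j\xi_j\rangle=0$. In view of (\ref{rel1}), this reads
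\begin{equation}\label{rel2}
W_1\theta_1+W_2\theta_2+W_3\theta_3=0 .
\end{equation}

Suppose that the conclusion fails. Then the $W_j$ are not all equal, or some $\theta_j$ is zero. In both cases (\ref{rel1}) and (\ref{rel2}) make $(\theta_j)$ a complex multiple of a real vector $(r_j)$ with $\sum r_j=0$. This vector is not zero, since $\tau\ne0$ by Theorem \ref{D}.

The linear functions $\ell_j(u)=(u-a_j)/P'(a_j)$ have sum zero. So the M\"obius coordinate $v=\ell_1/\ell_2$ sends $a_1,a_2,a_3$ to $0,\infty,-1$, and sends the circle $C$ through them to $\R\cup\{\infty\}$. On $\Pr^1$, the equation $\langle\tau,\xi(u)\rangle=0$ becomes
\[
r_1v^2+r_2+r_3(v+1)^2=0 .
\]
Its discriminant is $2\sum r_j^2>0$, so both roots lie on $C$. But $\tau$ is purely imaginary, so these roots are the antipodal normal directions $\pm\Im\tau/|\Im\tau|$. Hence $C$ is a great circle, contrary to Theorem \ref{D} (i).
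\end{proof}

\section{Toward Osserman's problem}

By Theorem \ref{A} and (\ref{nu}), the supremum of $\nu_g$ over all algebraic minimal surfaces lies between $3$ and $4$. We do not know whether $\nu_g>3$ occurs.

Osserman's problem remains open for non-uniform surfaces with four or more ends. If such a surface omits three values, and $C$ is the circle through them, then Theorem \ref{D} shows that at least one of the following holds:
\begin{enumerate}
\item[(a)] some limit normal lies off $C$;
\item[(b)] some end has slope at least $1$;
\item[(c)] $C$ is not a great circle, and two ends with different limit normals have slope at least $1/2$.
\end{enumerate}
On the other hand, by (\ref{nu}) the mean slope of all ends, weighted by $m_p$, is at most $1/3$. So in cases (b) and (c) the surface must combine ends of different slopes. In cases (a) and (b) the integral in (\ref{formula}) diverges, and in case (c) its right side need not vanish.

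\end{document}
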